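# A short proof that finite algebras capture MSO on countable words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carton, Colcombet and Puppis proved that finite ⊛-monoids, finite ⊛-algebras and monadic second-order logic (MSO) effectively define the same languages of countable words, and that ∃∀ sentences suffice. We give a short proof of the whole theorem, including the fact that the algebra axioms guarantee an associative product. The only outside tools are Ramsey's theorem for pairs, König's lemma and the back-and-forth argument. We use no evaluation trees, transfinite induction, factorization forests or Green's relations.

## 1. Introduction

### Definitions

A *word* is a map from a countable linear order, possibly finite or empty, to a finite alphabet. Words are taken up to isomorphism, and $A^\circledast$ is the set of words over $A$.

For a finite nonempty set $P$, a *$P$-shuffle* is a word over $P$ whose domain has the order type $\eta$ of $\mathbb Q$, and in which every letter of $P$ occurs between any two positions. By back-and-forth it is unique, and we denote it by $P^\eta$.

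A *⊛-monoid* is a set $M$ with a product $\pi:M^\circledast\to M$ such that $\pi(a)=a$ for letters $a$, and
$$\pi\Big(\prod_{i\in\beta}u_i\Big)=\pi\Big(\prod_{i\in\beta}\pi(u_i)\Big)$$
for every countable order $\beta$ and all, possibly empty, words $u_i$. Together with $h:A\to M$ and $F\subseteq M$, it *recognizes* the language $\{w:\pi(h\circ w)\in F\}$. It *induces* the operations
$$1=\pi(\varepsilon),\quad a\cdot b=\pi(ab),\quad a^\tau=\pi(a^\omega),\quad a^{\tau^*}=\pi(a^{\omega^*}),\quad P^\kappa=\pi(P^\eta).$$

An *algebra* (a ⊛-algebra in [5]) is a set with such operations satisfying the following axioms.

- **(A1)** $(M,\cdot,1)$ is a monoid.
- **(A2)** $(ab)^\tau=a(ba)^\tau$, and $(a^n)^\tau=a^\tau$ for $n\ge1$.
- **(A3)** $(ba)^{\tau^*}=(ab)^{\tau^*}a$, and $(a^n)^{\tau^*}=a^{\tau^*}$ for $n\ge1$.
- **(A4)** Put $z=P^\kappa$ and $Z=\{azb:a,b\in P\cup\{1\}\}$. For $c\in P$,
 $$z=zz=zcz=z^\tau=(zc)^\tau=z^{\tau^*}=(cz)^{\tau^*}.$$
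 Moreover, $R^\kappa=z$ whenever $R\subseteq P\cup Z$ and $R$ meets $Z$.
- **(A5)** $1^\tau=1^{\tau^*}=\{1\}^\kappa=1$, and $(P\cup\{1\})^\kappa=P^\kappa$.

Each axiom expresses an isomorphism of words, with $1$ read as $\varepsilon$. For (A4) and (A5) this is the uniqueness of shuffles. Hence every ⊛-monoid induces an algebra.

**Theorem (Carton–Colcombet–Puppis [5]).**

**(a)** Every finite algebra is induced by exactly one ⊛-monoid product.

**(b)** From a finite algebra, $h$ and $F$, one can compute a sentence $\exists\bar X\,\forall\bar Y\,\varphi$, with $\varphi$ first-order, that defines the recognized language.

**(c)** From an MSO sentence one can compute a finite algebra, $h$ and $F$ that recognize its language.

Thus recognizability and MSO-definability coincide effectively. MSO on countable words collapses to its ∃∀ fragment and, by negation, to its ∀∃ fragment.

### Previous proofs

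In [5], part (a) is proved with well-founded evaluation trees. Their existence uses Zorn's lemma. That all trees over a word have the same value takes ten further lemmas and corollaries, with repeated inductions on ordinal rank. Later work such as [1] cites this result, and I know of no second proof.

For (b), the paper [5] imports Colcombet's factorization forest theorem for linear orders [6], whose proof rests on Green's relations. Bojańczyk's notes [2] give another treatment of the equivalence between recognizability and definability. That treatment starts from an associative product and uses the structure theory of finite semigroups. So does the work of Colcombet and Sreejith on fragments of MSO [7].

Part (c) goes back in substance to Shelah [10].

### What is new

The theorem is not new. Two arguments replace its two difficult steps.

1. **Gluing replaces evaluation trees (§3).** We assign values to all intervals of a word at once, subject to local rules. These are the consistency rules that [5] uses in its final formula, after the product has been constructed. We use them to construct the product. A single comparison lemma shows that such assignments are unique, that they can be glued, and that the resulting product is associative.

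2. **Ranking replaces factorization forests (§4).** By compactness, the monoid elements can be ranked at each position so that rank never increases along a run. An induction on rank then defines the values of all factors in first-order logic with parameters.

Borrowed ideas are credited where they occur. No lemma of the works above is assumed.

## 2. Preliminaries

All orders are countable. An *interval* is a convex subset, possibly empty. We write $I=I_0+I_1+\cdots$ for a decomposition into consecutive intervals. A *partition* always consists of nonempty intervals, and is itself a linear order. The axioms are symmetric under reversal, so we omit $\omega^*$ cases that mirror $\omega$ cases.

We use Ramsey's theorem as follows. Suppose $I=I_0+I_1+\cdots$, and finite unions of consecutive parts are given values in a finite monoid, multiplicatively. Then the parts can be collected into finite groups, $I=J_0+J_1+\cdots$, so that $J_1,J_2,\dots$ all have the same idempotent value.

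The next lemma is the classical condensation argument of Läuchli–Leonard [9] and Shelah [10].

**Lemma 1.** Let some intervals of $\alpha$ be called *good*. Assume that

- the empty set, singletons, and subintervals of good intervals are good;
- an interval with a partition of type $2$, $\omega$ or $\omega^*$ into good intervals is good;
- $\alpha$ is not good.

Then $\alpha$ has a dense partition into good intervals, called *classes*, such that every good interval lies in one class. For every finite colouring of the classes, the colours on some interval of classes form a shuffle.

*Proof.* Put $x\sim y$ if the closed interval between $x$ and $y$ is good. This is an equivalence relation with convex classes, and every good interval lies in one class.

Let $x$ belong to a class $C$. Then $C\cap[x,\infty)$ is either a closed interval or an $\omega$-sum of intervals $[x_n,x_{n+1})$ with endpoints in $C$. So it is good. The same holds on the left of $x$, so $C$ is good.

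There are therefore at least two classes. No two are adjacent, since their union would be good. Finally, choose classes $C<C'$ with as few colours as possible strictly between them. The colours between them form a shuffle. ∎

## 3. From an algebra to a product

Fix a finite algebra $M$. Consider the following conditions on a map $v$ from the intervals of an order to $M$.

- **(V1)** $v(\emptyset)=1$ and $v(I+J)=v(I)v(J)$.
- **(V2)** If $I$ has a partition of type $\omega$ whose parts all have the same idempotent value $e$, then $v(I)=e^\tau$. Likewise for $\omega^*$ and $e^{\tau^*}$.
- **(V3)** If $I$ has a partition whose values form a $P$-shuffle, then $v(I)=P^\kappa$.

We call $v$ a *prevaluation* of the word $x\mapsto v(\{x\})$ if it satisfies (V1) and (V2). It is a *valuation* if it also satisfies (V3).

For a partition $\mathcal K$ of an interval, the *quotient* $v/\mathcal K$ sends an interval $\mathcal J$ of $\mathcal K$ to $v(\bigcup\mathcal J)$. Each of the three conditions is preserved by quotients and by restrictions to intervals.

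We show that every word has exactly one valuation.

### Uniqueness

Given two prevaluations of the same word, call an interval *settled* if they agree on all its subintervals.

**Lemma 2 (comparison).** Let $v\ne v'$ be prevaluations of the same word, and fix any finite colouring of its intervals. Then there are an interval $J$ with $v(J)\ne v'(J)$ and a partition of $J$ such that

- the colours of the parts form a shuffle;
- each part is settled and contains every settled interval that meets it.

*Proof.* We check that the settled intervals satisfy the hypotheses of Lemma 1. Finite sums are handled by (V1). Let $J$ be a subinterval of an $\omega$-sum of settled intervals. If $J$ meets finitely many summands, (V1) applies. Otherwise, Ramsey's theorem writes $J=J_0+J_1+\cdots$ with all $J_n$ settled and $J_1,J_2,\dots$ of the same idempotent value $e$. Then $v(J)=v(J_0)e^\tau=v'(J)$.

Lemma 1 now gives an interval of classes whose colours form a shuffle. Its union is not settled, so it has a subinterval $J$ with $v(J)\ne v'(J)$. Remove from $J$ its intersections with the first and the last class that it meets, when these exist. By (V1), $v$ and $v'$ still differ on what remains. What remains is therefore nonempty. It is a union of whole classes with no first or last class, so their colours again form a shuffle. ∎

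**Corollary 3.** A word has at most one valuation.

*Proof.* If $v\ne v'$ are valuations, apply Lemma 2 with the colouring $v$. The common values of the parts form a $P$-shuffle, so $v(J)=P^\kappa=v'(J)$, a contradiction. ∎

### Existence

**Lemma 4.** Finite words, the words $e^\omega$ and $e^{\omega^*}$ for idempotent $e$, and the words $P^\eta$ have valuations.

*Proof.* For a finite word, multiply the letters.

For $e^\omega$, give nonempty finite intervals the value $e$ and infinite intervals the value $e^\tau$. The only identity to check is
$$e\,e^\tau=e(ee)^\tau=(ee)^\tau=e^\tau. \tag{1}$$

For $P^\eta$, put $z=P^\kappa$. Give an interval with at least two points the value $azb$, where $a$ and $b$ are its first and last letters, and a missing letter is read as $1$.

*(V1).* In a sum $I+J$, density prevents $I$ from having a last point while $J$ has a first point. So (V1) follows from $zz=zcz=z$ for $c\in P$.

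*(V2).* Let $I=I_0+I_1+\cdots$ with all parts of idempotent value $e$. The interval $I_0+I_1$ has at least two points and value $e$. Hence $e=azb$ and $v(I)=az$ for suitable $a,b\in P\cup\{1\}$. Now $zb\cdot az=(ze)(ez)=zez=z$, so
$$e^\tau=(az\cdot zb)^\tau=az\,(zb\cdot az)^\tau=az\,z^\tau=az.$$

*(V3).* Suppose the values of a partition of $I$ form an $R$-shuffle. Then $I$ has no endpoints, so $v(I)=z$. If all parts are singletons, then $R=P$. Otherwise $R\subseteq P\cup Z$ and $R$ meets $Z$. In both cases $R^\kappa=z$. ∎

**Lemma 5 (gluing).** Let the domain of $w$ be partitioned into intervals, called *blocks*. Suppose that the factor on each block $B$ has a valuation $v_B$, and that the word $B\mapsto v_B(B)$ has a valuation $\bar v$. Then $w$ has a valuation.

*Proof.* An interval inside a block $B$ gets a value from $v_B$. An interval that is a union of blocks gets a value from $\bar v$. These agree when both apply.

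For a general interval $I$, take a finite set $E$ of blocks that includes the at most two blocks which $I$ meets but does not contain. Cut $I$ at both ends of each block in $E$. Every piece has a value, and we let $v(I)$ be the product of these values. Adding a block to $E$ can only split a union of blocks into unions of blocks. So $v(I)$ does not depend on $E$, and $v$ extends the values already given.

*(V1).* Use the same $E$ for $I$, $J$ and $I+J$. The pieces of $I$ and $J$ are those of $I+J$, except that one piece may be split in two. The two halves lie in one block or are both unions of blocks. So (V1) for $v_B$ or for $\bar v$ applies.

*(V2).* This is a conjugation argument, as for Wilke algebras [12]. Let $I=I_0+I_1+\cdots$ with all parts of idempotent value $e$. If some tail $I_n+I_{n+1}+\cdots$ lies in one block, then $v(I)=e^ne^\tau=e^\tau$ by (1).

Otherwise, infinitely many $I_n$ can be written as $I_n'+I_n''$, with $I'_n$ possibly empty, by a cut that splits no block. Choose such indices $n_0<n_1<\cdots$, no two consecutive, for which $(v(I'_n),v(I''_n))$ is a constant pair $(a,b)$. Then $ab=e$. The intervals between successive chosen cuts are unions of blocks, and each has the idempotent value $bea$. By (V2) for $\bar v$,
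$$v(I)=e^{n_0}a\,(bea)^\tau=e^{n_0}(abe)^\tau=e^{n_0}e^\tau=e^\tau.$$

*(V3).* Let $\mathcal K$ be a partition of $I$ whose values form a $P$-shuffle. By the two previous steps, $v/\mathcal K$ is a prevaluation of $P^\eta$. Let $v'$ be the valuation of this word given by Lemma 4. It suffices to show that $v/\mathcal K=v'$.

Suppose not, and apply Lemma 2 with the colouring $v'$. We get an interval $\mathcal J$ of $\mathcal K$ on which the two maps differ. We also get a partition of $\mathcal J$ whose parts have the same values under both maps, and these values form an $R$-shuffle.

We claim that *for each part $\mathcal D$, the set $\bigcup\mathcal D$ is a union of blocks.* Let a block $B$ meet $\bigcup\mathcal D$. The members of $\mathcal K$ contained in $B$ form an interval of $\mathcal K$. On this interval $v/\mathcal K$ is a quotient of $v_B$, hence a valuation, so the interval is settled by Corollary 3.

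The members of $\mathcal K$ that meet $B$ are these and at most one more on each side. By (V1) they also form a settled interval. It meets $\mathcal D$, so it lies in $\mathcal D$. Thus $B\cap I\subseteq\bigcup\mathcal D$. Since $I$ has points on both sides of $\bigcup\mathcal D$ and $B$ is convex, we get $B\subseteq\bigcup\mathcal D$. This proves the claim.

By the claim, (V3) for $\bar v$ gives $(v/\mathcal K)(\mathcal J)=R^\kappa$. But (V3) for $v'$ gives $v'(\mathcal J)=R^\kappa$ as well, a contradiction. ∎

**Proposition 6.** Every word $w$ over $M$ has exactly one valuation $v_w$.

*Proof.* Call an interval good if the factor on it has a valuation. By Corollary 3, each good interval has a well-defined value. We verify the closure hypotheses of Lemma 1, using Lemmas 4 and 5.

A sum of two good intervals is good, by gluing along a two-letter word. For an $\omega$-sum, first group the summands by Ramsey's theorem. Then glue the tail along $e^\omega$ and attach the first group.

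If the whole domain were not good, Lemma 1 would give an interval of classes whose values form a shuffle. Its union would be good, by gluing along $P^\eta$. This is impossible, since a good interval lies in one class. ∎

### Proof of part (a)

Let $\pi(w)$ be the value of $v_w$ on the whole domain. Then $\pi(a)=a$, and $\pi$ induces the given operations by (V1)–(V3). For $\tau$, choose $n$ with $a^n$ idempotent, so that $\pi(a^\omega)=(a^n)^\tau=a^\tau$.

If $\pi'$ is any product inducing the algebra, then $I\mapsto\pi'(w|_I)$ is a valuation of $w$. Hence $\pi'=\pi$.

It remains to prove associativity. Let $w=\prod_{i\in\beta}u_i$. For an interval $J$ of $\beta$, let $\widehat J$ be the corresponding interval of $w$, and put $v(J)=v_w(\widehat J)$. It suffices to show that $v$ equals the valuation $v'$ of the word $i\mapsto\pi(u_i)$. If no $u_i$ is empty, this is immediate, because $v$ is a quotient of $v_w$.

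In general, $v$ is at least a prevaluation of that word. Condition (V1) is clear. For (V2), discard the parts $D$ with $\widehat D=\emptyset$. If infinitely many parts remain, use (V2) for $v_w$. Otherwise $e=1$, and the total value is $1=1^\tau$.

Suppose $v\neq v'$. Apply Lemma 2, colouring $D$ by $v(D)$ if $\widehat D\ne\emptyset$ and by a new colour $*$ otherwise. Let $P$ be the set of colours other than $*$ in the resulting partition of $J$.

- If $P=\emptyset$, then $v(J)=1=\{1\}^\kappa=v'(J)$.
- Otherwise the nonempty sets $\widehat D$ partition $\widehat J$, and their values form a $P$-shuffle. So $v(J)=P^\kappa$. On the other hand, $v'(J)$ is $P^\kappa$ or $(P\cup\{1\})^\kappa$, and these are equal by (A5).

Both cases contradict $v(J)\ne v'(J)$. ∎

**Corollary 7.** In a finite ⊛-monoid $M$, the set $\{\pi(w):w\in X^\circledast\}$ is the subalgebra generated by $X\subseteq M$. In particular, it is computable from $X$ and the tables of the operations.

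*Proof.* The set contains $X$ and is closed under the operations. Conversely, apply Proposition 6 to the generated subalgebra. Every $w\in X^\circledast$ has a valuation with values in that subalgebra, and by uniqueness this is its valuation in $M$. ∎

## 4. From an algebra to a sentence

As in [5], the sentence guesses the values of all intervals and checks the local rules. The task is to encode these values by a finite labelling of the *positions*.

**Lemma 8.** For every partition of a countable order, there is a 3-colouring of the positions whose maximal monochromatic intervals are exactly the parts.

*Proof.* Enumerate the parts. Give each a colour different from those of the nearest previously coloured parts on its left and on its right. At every stage, consecutive coloured parts have different colours. So no monochromatic interval meets two parts. ∎

A family $\sigma(x,y)\in M$, defined for $x\le y$, is *additive* if $\sigma(x,x)=1$ and $\sigma(x,t)\sigma(t,y)=\sigma(x,y)$ for $x\le t\le y$.

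The next statement is a form of what Colcombet [6] calls compaction and derives from factorization forests. Our proof instead orders merging runs by seniority. This device is familiar from automata theory; compare latest appearance records [8] and the tapes of [3].

**Lemma 9.** From a finite monoid $M$ one can compute a finite set $\Gamma$ and first-order formulas $s_a(x,y)$, for $a\in M$, with the following property. For every additive $\sigma$ on a countable order, there is a labelling of the positions by $\Gamma$ under which
$$s_a(x,y)\iff\sigma(x,y)=a\qquad\text{for all }x\le y.$$

*Proof.* **Ranks.** Let $n=|M|$. There are bijections $r_x:M\to\{1,\dots,n\}$ such that
$$r_y\big(q\,\sigma(x,y)\big)\le r_x(q)\qquad\text{for all }x\le y\text{ and }q\in M. \tag{2}$$

On a finite set of positions, construct them from left to right, starting with any bijection. To pass from $x$ to the next position $y$, list $M$ in the order $r_x$ and multiply each entry on the right by $\sigma(x,y)$. Keep only the first occurrence of each element, and append the missing elements. This gives (2) for consecutive positions, and hence for all pairs by additivity. Each position has finitely many choices and each constraint involves two positions, so König's lemma gives (2) on the whole order.

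**Labels.** Let $g_{xy}(i)=r_y\big(r_x^{-1}(i)\,\sigma(x,y)\big)$. For $x\le t\le y$ we have
$$g_{xx}=\mathrm{id},\qquad g_{xy}=g_{ty}\circ g_{xt},\qquad g_{xy}(i)\le i.$$
So $g_{xy}(i)=i$ if and only if $g_{xt}(i)=g_{ty}(i)=i$. Hence, for each $i$, the condition $g_{xy}(i)=i$ defines an equivalence relation $x\approx_i y$ with convex classes.

Label each position $x$ by

- the bijection $r_x$;
- for each $i$, its colour in a 3-colouring that encodes $\approx_i$ as in Lemma 8;
- for each $i$, the largest number $d_i(x)<i$ of the form $g_{xt}(i)$ with $t\ge x$, or $0$ if there is none.

The relations $\approx_i$ are first-order definable from these labels.

**Formulas.** We express "$g_{xy}(i)=k$" by induction on $i$. If $x\approx_i y$, it means $k=i$. Otherwise put
$$j=d_i(x),\qquad T=\{t: x<t\le y,\ t\not\approx_i x\}.$$
Then $1\le j<i$ and $y\in T$. The map $t\mapsto g_{xt}(i)$ is nonincreasing, so it equals $j$ on a nonempty initial segment of $T$. For $t$ in that segment, $g_{ty}(j)=g_{xy}(i)$. Any two nonempty initial segments of $T$ meet, so
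$$g_{xy}(i)=k\iff\exists t_0\in T\ \forall t\in T\ \big(t\le t_0\rightarrow g_{ty}(j)=k\big).$$
The number $j$ can be read from the label of $x$. Since $j<i$, the right side is first-order by induction.

Finally, $\sigma(x,y)=r_y^{-1}\big(g_{xy}(r_x(1))\big)$, which gives the formulas $s_a$. They depend only on $M$. ∎

Now let $M$ be a finite algebra, with the product $\pi$ from part (a). We pass from pairs of points to arbitrary intervals by the classical merging argument for $\omega$-words; compare [11].

**Lemma 10.** One can compute first-order formulas $\mathrm{val}_m(I)$, for $m\in M$, with a free set variable $I$ and the following property. Every word $w$ over $M$ has a $\Gamma$-labelling under which
$$\mathrm{val}_m(I)\iff\pi(w|_I)=m\qquad\text{for all intervals }I.$$

*Proof.* Take the labelling of Lemma 9 for $\sigma(x,y)=\pi(w|_{[x,y)})$. For $y\in I$, call $(y,b)$ a *right end* of $I$ if one of the following holds:

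- $y=\max I$ and $b=w(y)$;
- $b=e^\tau$ for an idempotent $e$, and strictly above every point of $I$ there are $t,t'\in I$ with $y<t<t'$ and $\sigma(y,t)=\sigma(t,t')=e$.

This is a first-order condition. We claim that it implies $b=\pi(w|_{I\cap[y,\infty)})$. Only the second case needs proof. Choose witnesses $t_1<t_1'<t_2<t_2'<\cdots$ cofinal in $I$. Since $\sigma(t_k,t_k')=e=\sigma(y,t_k')$, multiplying on the right by $\sigma(t'_k,t_{k+1})$ gives
$$\sigma(t_k,t_{k+1})=\sigma(y,t_{k+1})=e.$$
Also $\sigma(y,t_1)=e$, and the claim follows.

Define a *left end* $(x,a)$, with $x\in I$, in the same way. Either $x=\min I$ and $a=1$, or $a=e^{\tau^*}$ for an idempotent $e$ and there are coinitially many pairs $t'<t<x$ in $I$ with $\sigma(t',t)=\sigma(t,x)=e$. (Here "coinitially" means strictly below every point of $I$.) Then $a=\pi(w|_{I\cap(-\infty,x)})$.

If a nonempty interval has no maximum, Ramsey's theorem applied to a cofinal sequence gives right ends with $y$ arbitrarily large. The same holds on the left. So every nonempty $I$ has a left end $(x,a)$ and a right end $(y,b)$ with $x\le y$. For any such pair,
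$$\pi(w|_I)=a\,\sigma(x,y)\,b.$$
Let $\mathrm{val}_m(I)$ say that some such pair gives the value $m$, or that $I=\emptyset$ and $m=1$. ∎

### Proof of part (b)

Having order type $\omega$ is not a first-order property. We therefore replace (V2) by the following condition and its mirror image.

- **(V2′)** Suppose a partition of $I$ has a first part and no last part. Suppose that for all parts $D<D'$, the union of the parts in $[D,D')$ has the same idempotent value $e$. Then $v(I)=e^\tau$.

Given (V1), this implies (V2). Conversely, (V2) implies (V2′): take a cofinal $\omega$-sequence of parts starting with the first part.

Given a word $w$ over $A$, interpret the formulas $\mathrm{val}_m$ in $h\circ w$. Our sentence says that there is a $\Gamma$-labelling such that:

1. every interval $I$ satisfies $\mathrm{val}_m(I)$ for exactly one $m$, which we denote by $v(I)$;
2. $v(\{x\})=h(w(x))$ for all $x$, and (V1) holds;
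3. for every interval $I$ and every 3-colouring of $I$, conditions (V2′) and (V3) hold for the partition of $I$ into maximal monochromatic intervals;
4. the value of the whole domain belongs to $F$.

This sentence has the required form. The labelling is a block of existential set quantifiers, and the intervals and colourings are quantified universally. The rest is first-order. Indeed, a part is first-order definable from any of its points, and a range $[D,D')$ from two points. These definitions can be substituted for $I$ in $\mathrm{val}_m(I)$. The hypothesis of (V3) says that the partition is nonempty, has no first or last part, has all its values in $P$, and has every value of $P$ between any two parts.

If $\pi(h\circ w)\in F$, the labelling of Lemma 10 satisfies the sentence. Conversely, suppose that some labelling satisfies it. By Lemma 8, item 3 covers all partitions, so $v$ is a valuation of $h\circ w$. By Corollary 3 and item 4, $\pi(h\circ w)\in F$. ∎

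## 5. From a sentence to an algebra

We prove (c) by induction on formulas, following Büchi's scheme [4]. The computation of the shuffle table fills in the method sketched in [5].

Call a surjection $\rho:A^\circledast\to N$ *compositional* if $\rho(\prod_i u_i)$ depends only on the word $i\mapsto\rho(u_i)$. Concatenating representatives then makes $N$ a ⊛-monoid, and it recognizes every language $\rho^{-1}(F)$.

As usual, we may assume that all variables are set variables, and that free variables are coded in the letters. The atomic formulas are $X\subseteq Y$, "all of $X$ precedes all of $Y$", and "all of $X$ carries the letter $a$".

**Atomic formulas.** Their truth depends only on the set $S(w)$ of subsequences of $w$ of length at most two. The map $S$ is compositional. Its tables are computable, since $S(uu')$ is computable from $S(u)$ and $S(u')$, and
$$S(u^\omega)=S(u^{\omega^*})=S(uu),\qquad S(\{u_1,\dots,u_k\}^\eta)=S\big((u_1\cdots u_k)^2\big).$$

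**Boolean connectives.** Complement the accepting set, or take a direct product of algebras.

**Existential quantifiers.** Let $(M,h,F)$ recognize $L\subseteq A^\circledast$, and let $f:A\to B$ forget a variable. For a word $U$ over the power set $2^M$, put
$$\Pi(U)=\{\pi(u): u(x)\in U(x)\text{ for every position }x\}.$$
Choices in different factors are independent, so $\Pi$ inherits associativity from $\pi$. The ⊛-monoid $(2^M,\Pi)$ recognizes $f(L)$: map the letter $b$ to $h(f^{-1}(b))$, and accept the sets that meet $F$.

It remains to compute its tables. The unit is $\{1\}$, and binary products are taken elementwise. Let $X^+$ be the subsemigroup generated by $X\subseteq M$. By Ramsey's theorem,
$$X^\tau=\{ab^\tau:a,b\in X^+\},\qquad X^{\tau^*}=\{b^{\tau^*}a:a,b\in X^+\}.$$

For the shuffle, fix a nonempty $P\subseteq2^M$, regard it as an alphabet, and put $s=P^\eta$. Call a word over $P$ *full* if every letter of $P$ occurs strictly between any two positions. There are finitely many full words: $\varepsilon$, the letters, and the words $psq$ with $p,q\in P\cup\{\varepsilon\}$.

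Let $\rho$ fix the full words and send all other words to $0$. Factors of full words are full, so $\rho$ is compositional. The resulting finite ⊛-monoid $N$ has explicit tables. The element $\varepsilon$ is neutral and $0$ is absorbing. For nonempty full words $u,u'$ and a nonempty set $R$ of such words:

- $uu'$ is full unless $u$ has a last letter and $u'$ has a first letter;
- $u^\omega$ and $u^{\omega^*}$ are full unless $u$ has both a first and a last letter;
- $R^\eta$ is full unless $R$ is a proper subset of $P$.

In the exceptional cases the result is $0$. In the other cases it is the word $psq$ determined by its first and last letters.

Now put $C=\{(X,m):m\in X\in P\}\subseteq N\times M$. A word over $C$ is a word $U$ over $P$ together with a choice $u(x)\in U(x)$ at each position. Its product is $(\rho(U),\pi(u))$. By Corollary 7,
$$P^\kappa=\{m:(s,m)\text{ belongs to the subalgebra of }N\times M\text{ generated by }C\},$$
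and this set is computable. This proves (c) and completes the proof of the theorem. ∎
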